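\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{exm}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Goussarov--Habiro Theory for Virtual Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the Goussarov--Habiro theorem holds for virtual knots. Finite type invariants of order at most $n$ classify virtual knots up to $n$-equivalence if and only if $n\leq 3$. For $n\geq 4$, no bound on the order is enough, although the invariants of all orders together do determine the $n$-equivalence class. For long virtual knots, we prove the theorem for $n\leq 5$, and we prove it for every $n$ up to a finite group whose order has no prime factor greater than $n/3$.
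\end{abstract}

\maketitle

\section{Introduction}

In this paper, we compare the finite type invariants of virtual knots with the local moves that preserve them. For classical knots, the comparison is settled by the theorem of Goussarov and Habiro: two knots have the same invariants of order at most $n$, with values in all abelian groups, exactly when they are $n$-equivalent \cite{Go} \cite{Ha}. Goussarov, Polyak and Viro defined both finite type invariants and $n$-equivalence for virtual knots, and observed that $n$-equivalence preserves invariants of order at most $n$ \cite{GPV}. The problem of establishing a Goussarov--Habiro theory for virtual knots was posed by Polyak \cite[Section 2]{Oh}. In \cite{Ko}, Kotorii described $n$-equivalence of long virtual knots by the lower central series of the pure virtual braid groups, in analogy with Stanford's work \cite{St}. Our subject is the remaining implication, from equality of invariants to $n$-equivalence.

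We will first treat long virtual knots. Their $n$-equivalence classes form a nilpotent group, and we will prove that the classes invisible to invariants of order at most $n$ form a finite subgroup, whose order has no prime factor greater than $n/3$. Thus the Goussarov--Habiro theorem holds for $n\leq 5$. We will also see that for each $n$, invariants of some bounded order determine the $n$-equivalence class. We do not decide whether the finite subgroup is trivial for $n\geq 6$. Related results for classical objects were obtained by Massuyeau using dimension subgroups \cite{Ma}.

We will then treat closed virtual knots, for which we give the answer for every $n$. The theorem is true for $n\leq 3$ and false for $n\geq 4$. In fact, for every $N$ there are virtual knots which have the same invariants of order at most $N$ and are not even $4$-equivalent. The obstruction comes from the generalized Alexander polynomial \cite{Sa} \cite{SW}. Like Milnor's triple linking number, it is only defined modulo an invariant of lower order, a phenomenon which also appears in Mellor's second order writhe polynomial \cite{Me}. Finally, we will show that the theorem is true in the limit: two virtual knots have the same finite type invariants if and only if they are $n$-equivalent for all $n$.

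\section{Subdiagram sums and $n$-equivalence}

We will begin by recalling the finite type theory of \cite{GPV}. A \emph{Gauss diagram} is an oriented line or circle with finitely many signed arrows, whose endpoints are distinct. The tail of an arrow stands for an over-crossing and its head for an under-crossing. The Reidemeister move R1 adds an arrow with adjacent endpoints, and R2 adds two arrows of opposite signs with adjacent tails and adjacent heads. To state R3, take disjoint intervals $I_1,I_2,\dots$, and let a word in letters $a_{ij}^{\pm1}$, $i\neq j$, stand for the following diagram. Each letter $a_{ij}^{\pm 1}$ gives an arrow of sign $\pm$ from $I_i$ to $I_j$, and along each interval the endpoints occur in the order of the letters. Then R3 is the move
$$a_{12}a_{13}a_{23}\leftrightarrow a_{23}a_{13}a_{12}.$$
Its other oriented versions follow from this one and R2 \cite{Po}.

Diagrams on a line, modulo these moves, form the set $\LL$ of \emph{long virtual knots}. It is a monoid under concatenation, and the empty diagram is its identity $1$. Diagrams on a circle give the set $\KK$ of \emph{closed virtual knots}. We write $\cl:\LL\to\KK$ for the closure map. Two long knots have the same closure exactly when they are related by Reidemeister moves and by changes of the point at which the circle is cut.

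Write $[k]=\{1,\dots,k\}$. Given disjoint sets $A_1,\dots,A_k$ of arrows of a diagram $D$, and a subset $S\subseteq[k]$, let $D_S$ be the result of deleting all the $A_i$ with $i\notin S$. We put
$$[D;A_1,\dots,A_k]=\sum_{S\subseteq[k]}(-1)^{k-|S|}D_S.$$

\begin{dfn}
Let $J_k\subseteq\Z\LL$ be the span of the sums $[D;A_1,\dots,A_k]$ in which each $A_i$ is a single arrow, and let $J_k^{\cl}=\cl(J_k)\subseteq \Z\KK$. An invariant with values in an abelian group has \emph{order at most $n$} if it vanishes on $J_{n+1}$, or on $J_{n+1}^{\cl}$ in the closed case. We write
$$R_n=\Z\LL/J_{n+1},\qquad R_n^{\cl}=\Z\KK/J_{n+1}^{\cl}.$$
\end{dfn}

Two knots have the same invariants of order at most $n$ exactly when they have the same class in $R_n$, or in $R_n^{\cl}$.

Let $|X|$ be the number of arrows of a diagram $X$, and let $\br X=\sum_{Y\subseteq X}(-1)^{|X|-|Y|}Y$, where $Y$ runs over the subdiagrams of $X$. M\"obius inversion gives $D=\sum_{X\subseteq D}\br X$. The facts in the next lemma go back to \cite{GPV}. For the inversion and the resulting generators in an arbitrary diagram system, see \cite[Theorems 1 and 2]{Hu}.

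\begin{lem}\label{basic}
The following statements hold.
\begin{itemize}
\item[1)] $J_k$ is spanned by the $\br X$ with $|X|\geq k$, and it contains every sum $[D;A_1,\dots,A_k]$. We have $J_aJ_b\subseteq J_{a+b}$, and $R_n$ and $R_n^{\cl}$ are finitely generated abelian groups.
\item[2)] If $X$ has an arrow with adjacent endpoints, then $\br X=0$. Changing the sign of one arrow negates $\br X$ modulo $J_{|X|+1}$.
\item[3)] We have $J_1=J_2$, $J_2/J_3\cong\Z^2$, and $J_1^{\cl}=J_3^{\cl}$.
\end{itemize}
\end{lem}

\begin{proof}
By the inversion formula, $[D;A_1,\dots,A_k]$ is the sum of the $\br X$ for those $X\subseteq D$ which meet every $A_i$. Conversely, if $|X|\geq k$, choose $k$ arrows of $X$ and group the terms of $\br X$ according to which of the other arrows they contain. This writes $\br X$ as a signed sum of generators of $J_k$. The rest of (1) follows because $\br{XY}=\br X\br Y$, and because there are finitely many diagrams with at most $n$ arrows.

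The first claim of (2) is R1. For the second, replace an arrow of $X$ by a pair $A$ of arrows which cancel by R2. The alternating sum over $A$ and the remaining single arrows is zero. It is also the sum of the two terms $\br X$ with opposite signs and one term with $|X|+1$ arrows.

By (2), we have $J_1=J_2$, and $\br X=0$ if $X$ consists of two arrows which do not cross. Suppose $X$ consists of two crossing arrows with adjacent tails and adjacent heads. If their signs are opposite, all subdiagrams of $X$ are trivial knots and $\br X=0$. Thus $\br X\in J_3$ for any signs. On a circle, every crossing pair is of this kind, so the same argument gives $J_2^{\cl}=J_3^{\cl}$. On a line there are two other kinds of crossing pair. They are independent in $J_2/J_3$, since their signed counts are the order two invariants $v_{2,1}$ and $v_{2,2}$ of \cite{GPV}.
\end{proof}

\begin{dfn}
A diagram on a collection of intervals is \emph{$n$-trivial} if it has $n+1$ disjoint sets of arrows such that, after deleting any one or more of these sets, all remaining arrows can be removed by R2 moves. Two long or closed virtual knots are \emph{$n$-equivalent}, written $K\sim_nK'$, if they are related by Reidemeister moves and by insertions and deletions of $n$-trivial diagrams on intervals containing no other endpoints.
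\end{dfn}

If $D'$ is obtained from $D$ by such an insertion, then $D'-D=[D';A_1,\dots,A_{n+1}]$. Therefore $n$-equivalent knots have the same invariants of order at most $n$. It is also clear that $n$-equivalence is compatible with concatenation, and that it implies $m$-equivalence for $m\leq n$.

We will need one way of producing invariants with finite coefficients. We write $[T\subseteq S]$ for the number which is $1$ if $T\subseteq S$ and $0$ otherwise.

\begin{lem}\label{pgroup}
Let $P$ be a finite $p$-group, let $f:\LL\to P$ be a function, and let $d\geq1$. Suppose that for each diagram $D$ with $k$ chosen arrows, there are $g_j\in P$ and $T_j\subseteq[k]$ with $|T_j|\leq d$ such that $f(D_S)=\prod_jg_j^{[T_j\subseteq S]}$ for all $S$. Then $f$ is a finite type invariant with values in the group algebra $\F_p[P]$. Consequently, $\chi\circ f$ is of finite type for every function $\chi:P\to\F_p$.
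\end{lem}

\begin{proof}
Expand $f(D_S)=\prod_j\big(1+[T_j\subseteq S](g_j-1)\big)$ and take the alternating sum over $S$. A product of factors $g_j-1$ survives only if the corresponding $T_j$ cover $[k]$, and then it has at least $k/d$ factors. The augmentation ideal of $\F_p[P]$ is nilpotent, so the sum vanishes once $k$ exceeds a bound depending only on $P$ and $d$.
\end{proof}

\section{Trees and the theory of long virtual knots}

Fix $n\geq 2$, and let $G=G(n)$ be the monoid of long virtual knots up to $n$-equivalence. The case $n=1$ is trivial, as the proof of Lemma \ref{group} shows that $G(1)$ has one element.

\begin{thm}\label{long}
$G$ is a finitely generated nilpotent group. The kernel of the homomorphism $G\to R_n^\times$ is finite, and its order has no prime factor greater than $n/3$. In particular, if $n\leq5$, two long virtual knots are $n$-equivalent if and only if they have the same invariants of order at most $n$.
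\end{thm}

\begin{thm}\label{uniform}
For every $n$ there is an $N$ such that any two long virtual knots with the same invariants of order at most $N$ are $n$-equivalent.
\end{thm}

Both theorems will come from a procedure which writes a diagram as a product of simple knots, and does so for all of its subdiagrams at once. It is a Gauss diagram version of sliding the leaves of claspers \cite{Ha}. Similar calculi appear in \cite{Ko} and \cite{MY}, and we claim no novelty for the existence of inverses in $G$ (compare \cite{GPV} \cite{Ko}).

\begin{dfn}
A \emph{tree of degree $1$} is a word with one letter $a_{ij}^{\pm1}$. If $u$ and $v$ are trees of degrees $d$ and $e$ with exactly one index in common, then $[u,v]=u^{-1}v^{-1}uv$ is a \emph{tree of degree $d+e$}. We draw a tree on disjoint intervals of the line, one for each index, placed in any order. A tree drawn by itself represents an element of $G$, which we also call a tree.

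A \emph{forest} is a finite collection of trees drawn on pairwise disjoint intervals. A forest $F$ is \emph{marked} if each tree is given a subset of $[k]$, called its \emph{support}, whose size is at most the degree of the tree. For $S\subseteq[k]$, we write $F_S$ for the diagram formed by the trees with support contained in $S$.
\end{dfn}

A tree of degree $d$ involves $d+1$ indices and $d$ different generators $a_{ij}$, and its inverse word is again a tree. Deleting all occurrences of one generator makes the word trivial in the free group, and free cancellations are R2 moves. Thus a tree $\tau$ of degree $d$ satisfies $\tau-1\in J_d$, and if $d>n$, it can be deleted from any forest without changing the $n$-equivalence class.

\begin{exm}\label{arrows}
Every long diagram $D$ is a forest of trees of degree $1$. If $k$ arrows are chosen, give the $i$-th one the support $\{i\}$, and give all other arrows empty support. The resulting marked forest has $F_S=D_S$.
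\end{exm}

\begin{lem}\label{sort}
For any marked forest $F$, there are trees $\tau_1,\dots,\tau_r$ with supports $T_j$ satisfying $|T_j|\leq\deg\tau_j\leq n$, such that
$$F_S=\tau_1^{[T_1\subseteq S]}\cdots\tau_r^{[T_r\subseteq S]}\quad\text{in $G$, for all $S\subseteq[k]$.}$$
The list consists of the trees of $F$ of degree at most $n$, which may be put first and in any order, followed by new trees. Each new tree has two distinct parents in the list. Its degree is the sum of their degrees, and its support is the union of their supports.
\end{lem}

\begin{proof}
Throughout the proof, we discard trees of degree greater than $n$.

Suppose an interval of a tree $v$ lies immediately to the left of an interval of another tree $u$. If we regard these two intervals as one, the two trees together form the diagram of the word $vu$. Replace this word by the freely equal word $uv[v,u]$, and subdivide the intervals so as to separate the three factors. The two intervals have now changed places, the order of the old intervals is otherwise the same, and there is one new tree $[v,u]$. We give it the union of the supports of $u$ and $v$.

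This exchange preserves the class of every $F_S$. If $u$ and $v$ both occur in $F_S$, it is a sequence of R2 moves. Otherwise the new tree does not occur, and the diagram $F_S$ is unchanged.

Now fix $u$, and use exchanges to move its intervals to the left. Let $N_d$ count the pairs $(I,I')$ such that $I'$ is an interval of $u$, and $I$ is an interval to its left belonging to another tree of degree $d$. Unless all $N_d$ vanish, some exchange is available. An exchange with $v$ lowers $N_{\deg v}$ by one and does not affect $N_d$ for $d<\deg v$. Thus $(N_1,\dots,N_n)$ decreases lexicographically, and the process ends with $u$ split off as a left factor.

We repeat this with the remaining forest. Splitting off a tree of degree $d$ removes that tree and creates only trees of greater degree. The numbers of remaining trees of degrees $1,\dots,n$ therefore decrease lexicographically, in whatever order the trees are chosen, and eventually no trees remain.
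\end{proof}

\begin{lem}\label{group}
$G$ is a finitely generated group. Let $G_k$ be the subgroup generated by the trees of degree at least $k$. Then the following statements hold.
\begin{itemize}
\item[1)] The $G_k$ are normal, $G=G_0=G_1=G_2$, $G_{n+1}=1$, and $[G_a,G_b]\subseteq G_{a+b}$.
\item[2)] Every element of $G_k$ is a product of trees of degree $k$ modulo $G_{k+1}$.
\item[3)] If $D'$ is obtained from $D$ by adding a tree $\tau$ of degree $k$ on intervals free of endpoints, then $D'=\tau D$ modulo $G_{k+1}$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{sort}, every element of $G$ is a product of trees of degree at most $n$, and there are finitely many of these. For a tree $u$, the diagram of the word $uu^{-1}$ is trivial. After subdividing its intervals, it is a forest of two trees. Lemma \ref{sort} then gives $1=uu'w$, where $u'$ is a tree of the same degree as $u$, and $w$ is a product of trees of greater degree. Every element therefore has a right inverse, so $G$ is a group. Trees of degree $1$ are trivial by R1.

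Let $u$ and $v$ be trees of degrees $a$ and $b$. Applying Lemma \ref{sort} to their concatenation, with $v$ first, gives $uv\in vuG_{a+b}$. By descending induction on $k$, it follows that $G_k/G_{k+1}$ is central in $G/G_{k+1}$ and that $G_k$ is normal. The same formula now proves (1), and the relation $1=uu'w$ proves (2).

For (3), give $\tau$ the support $\{1\}$ and the arrows of $D$ empty support, and apply Lemma \ref{sort} with $\tau$ first. Any other factor with support $\{1\}$ is a descendant of $\tau$, so it has degree greater than $k$. Now compare $S=\{1\}$ with $S=\varnothing$.
\end{proof}

We will use the Lazard correspondence in the following form \cite[Chapter 10]{Kh}. Let $H$ be a nilpotent group of class at most $c$, and let $\pi$ be the set of primes at most $c$. Adjoining unique $p$-th roots for all $p\in\pi$ gives a homomorphism $H\to\bar H$, whose kernel is the $\pi$-torsion subgroup of $H$. There is a Lie algebra $\h$ over $\Z[1/c!]$, of class at most $c$, and a bijection $\log:\bar H\to\h$ under which multiplication is given by the Baker--Campbell--Hausdorff formula. A descending series of normal subgroups with $[H_a,H_b]\subseteq H_{a+b}$ gives ideals $\h_k=\log\bar H_k$ with $[\h_a,\h_b]\subseteq\h_{a+b}$.

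\begin{proof}[Proof of Theorem \ref{long}]
The first statement is contained in Lemma \ref{group}.

We start by identifying $G/G_3$. By Lemma \ref{basic}, the map $K\mapsto K-1$ induces a surjective homomorphism $G/G_3\to J_2/J_3$. On the other hand, the projection $\LL\to G/G_3$ has order at most $2$. Indeed, in the product of Lemma \ref{sort} with $k=3$, the factors with $T_j=[3]$ lie in $G_3$, and the others cancel in the alternating sum. This gives a left inverse, so $G/G_3\cong\Z^2$.

Choose $y_1,y_2\in G$ representing a basis, and put $H=G_3$. Every $K\in G$ can be written uniquely as
$$K=y_1^{a(K)}y_2^{b(K)}h(K),\qquad h(K)\in H,$$
where $a$ and $b$ are homomorphisms to $\Z$ of order at most $2$. The group $H$ has class at most $c=\lfloor n/3\rfloor$. Apply the Lazard correspondence to $H$ and the series $H_k=H\cap G_k$. We claim that $K\mapsto\log h(K)\in\h$ is an invariant of order at most $n$.

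Take a diagram $D$ with $n+1$ chosen arrows. Say that a function of $S\subseteq[n+1]$ is \emph{elementary of type $T$} if it has the form $S\mapsto g^{[T\subseteq S]}$ with $g\in G_{|T|}$. By Lemma \ref{sort}, $S\mapsto D_S$ is a product of elementary functions. So are $S\mapsto y_1^{a(D_S)}$ and $S\mapsto y_2^{b(D_S)}$, because $a$ and $b$ vanish on the factors with $|T_j|>2$. Hence $S\mapsto h(D_S)$ is a product of elementary functions.

We put this product in the usual normal form for Host--Kra cubes \cite[Appendix E]{GT}. List the subsets of $[n+1]$ in order of nondecreasing size. The commutator of elementary functions of types $T$ and $T'$ is elementary of type $T\cup T'$. Thus the types in any final segment of the list generate a normal subgroup of the group generated by all elementary functions. It follows that
$$h(D_S)=\prod_Tg_T^{[T\subseteq S]},\qquad g_T\in G_{|T|},$$
with one factor for each $T$, in the order of the list. Setting $S=T$ and inducting on $|T|$, we see that every $g_T$ lies in $H$. Therefore $x_T=\log g_T$ lies in $\h_{|T|}$.

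Now $\log h(D_S)$ is a linear combination of Lie monomials in the $x_T$ with $T\subseteq S$, and the coefficient of a monomial does not depend on $S$. In the alternating sum over $S$, a monomial survives only if its sets $T$ cover $[n+1]$. Such a monomial lies in $\h_{n+1}=0$. This proves the claim.

If $K$ is in the kernel of $G\to R_n^\times$, then $a(K)=b(K)=0$ and $\log h(K)=0$. So $K$ lies in the $\pi$-torsion subgroup of $H$. That subgroup is finite, since $G$ is finitely generated and nilpotent. For $n\leq5$, the set $\pi$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Finitely generated nilpotent groups are residually finite, and a finite nilpotent group is the product of its Sylow subgroups. So for each of the finitely many $g\neq1$ in the kernel of $G\to R_n^\times$, there is a homomorphism $f_g$ from $G$ to a group of prime power order with $f_g(g)\neq1$. By Lemmas \ref{sort} and \ref{pgroup}, each $f_g$ is a finite type invariant with values in the group algebra. The class in $R_n$ and the values of the $f_g$ together determine an element of $G$. It suffices to take $N$ at least $n$ and at least the order of every $f_g$.
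\end{proof}

\section{Base points and the theory of closed virtual knots}

For closed virtual knots, the first two theorems below determine exactly when the Goussarov--Habiro theorem holds.

\begin{thm}\label{low}
If $n\leq3$, two closed virtual knots are $n$-equivalent if and only if they have the same invariants of order at most $n$.
\end{thm}

\begin{thm}\label{fail}
For all $N$ and $r$, there are $r$ closed virtual knots which have the same invariants of order at most $N$, with values in any abelian group, and no two of which are $4$-equivalent.
\end{thm}

Taking $N=n$, we see that Theorem \ref{low} is false for every $n\geq4$. We also see that Theorem \ref{uniform} has no analogue for closed knots. However, if the order is allowed to depend on the knots, finite type invariants do detect $n$-equivalence.

\begin{thm}\label{limit}
Two closed virtual knots have the same finite type invariants of all orders if and only if they are $n$-equivalent for every $n$.
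\end{thm}

The plan for the proofs is to express changes of base point by a unipotent group acting on $R_N$. This is in the spirit of Habegger and Lin's passage from string links to links \cite{HL}. For $N\leq 3$, the group contains enough translations to make its orbits cosets. For larger $N$, we will take fractional powers of one element of the group. Rational invariants of closed knots cannot see these fractional powers, but $4$-equivalence can.

\begin{dfn}
Let $D$ be a closed diagram, and let $b,b'$ be distinct points of the circle which are not endpoints of arrows. Write $D_b$ and $D_{b'}$ for the long knots obtained by cutting at these points. For $K\in\LL$, let $\iota(K)$ be the long knot obtained by inserting $K$ into $D_b$ at $b'$, and let $\rho(K)=KD_{b'}$.

By Lemma \ref{basic}, the linear maps $\iota-1$ and $\rho-1$ take $J_k$ into $J_{k+1}$. Thus $\iota$ and $\rho$ induce automorphisms of the abelian group $R_N$. We define $U_N$ to be the group generated by the automorphisms $\iota\rho^{-1}$, for all $(D,b,b')$.
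\end{dfn}

Note that $\iota(K)$ and $\rho(K)$ have the same closure.

\begin{exm}\label{enclose}
Let $E(K)$ be the result of adding a positive arrow whose tail comes before all of $K$, and whose head comes after all of $K$. Define $E'(K)$ in the same way with the arrow reversed. Both are maps $\iota$ for a diagram $D$ with one arrow, and the corresponding $\rho$ is the identity by R1. Thus $E,E'\in U_N$. They fix $1$, and they do not change closures.
\end{exm}

\begin{lem}\label{orbit}
Long knots with the same closure have classes in the same $U_N$-orbit. Conversely, if the classes of $K$ and $K'$ are in the same orbit, then $K$ and $K'$ are joined by a sequence of long knots in which consecutive terms have either the same closure or the same class in $R_N$.
\end{lem}

\begin{proof}
The first claim follows from $\iota\rho^{-1}(D_{b'})=\iota(1)=D_b$.

For the second, we show that $\rho$ and $\iota$ induce surjections from $G=G(N)$ to itself. For $\rho$, this holds because $G$ is a group. For $\iota$, fix $L\in G$, and suppose that we have found $K$ with $\iota(K)=L$ modulo $G_k$. By Lemma \ref{group}(2), there are trees $\tau_1,\dots,\tau_r$ of degree $k$ with $L=\tau_1\cdots\tau_r\iota(K)$ modulo $G_{k+1}$. By Lemma \ref{group}(3), the right side equals $\iota(\tau_1\cdots\tau_rK)$ modulo $G_{k+1}$. Induction on $k$ proves surjectivity.

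Consequently, the class of any long knot in $R_N$ is the class of some $\rho(K)$, and $\iota\rho^{-1}$ takes it to the class of $\iota(K)$, a knot with the same closure as $\rho(K)$. The same argument applies to $\rho\iota^{-1}$, and hence to any word in the generators of $U_N$ and their inverses.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
Let $n$ be $2$ or $3$. Put $M=J_2/J_{n+1}$ and $M_3=J_3/J_{n+1}$. Since $J_1=J_2$ and $M^2=0$, the map $K\mapsto K-1$ is a homomorphism from the group $G(n)$ onto $M$. So the classes of long knots in $R_n$ form the set $1+M$.

Let $B\subseteq M$ be the kernel of $R_n\to R_n^{\cl}$. It is spanned by the differences $D_b-D_{b'}$, and Lemma \ref{basic}(3) gives $B+M_3=M$. Let $C$ be the group of those $c\in M$ for which some element of $U_n$ acts on $1+M$ as translation by $c$. We will show that $B\subseteq C$.

Every $u\in U_n$ acts by
$$u(1+x)=1+x+c_u+\varphi_u(x),$$
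where $c_u=u(1)-1$, and $\varphi_u:M\to M_3$ is the restriction of $u-1$. The map $\varphi_u$ vanishes on $M_3$, so $\varphi_{uv}=\varphi_u+\varphi_v$.

Consider a generator $u=\iota\rho^{-1}$. The map $\rho$ is the identity on $M$. If $X$ has two arrows, we therefore have
$$\varphi_u\br X=\sum_\alpha\br{X\cup\alpha},$$
where $\alpha$ runs over the arrows of $D_b$, and $X$ is inserted at $b'$. By Lemma \ref{basic}(2), an arrow whose endpoints are on the same side of $b'$ contributes zero. Any other arrow contributes $\pm\varphi_E\br X$ or $\pm\varphi_{E'}\br X$, according to its sign and direction. Thus $\varphi_u=i\varphi_E+j\varphi_{E'}$ for some integers $i,j$. It follows that $uE^{-i}(E')^{-j}$ is translation by $c_u$, so $c_u\in C$.

Since $D_b-D_{b'}=c_u+\varphi_u(D_{b'}-1)$, we obtain
$$B\subseteq C+\varphi_E(M)+\varphi_{E'}(M).$$
In particular $C+M_3=M$, so $\varphi_E(M)=\varphi_E(C)$. Conjugating translation by $c$ with $E$ gives translation by $c+\varphi_E(c)$, so $\varphi_E(C)\subseteq C$. The same holds for $E'$. Hence $B\subseteq C$.

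If two closed knots have the same class in $R_n^{\cl}$, their long representatives differ by an element of $B$, and so lie in one orbit. By Lemma \ref{orbit} and Theorem \ref{long}, the closed knots are $n$-equivalent. For $n=2$ we have $B=M$, so all closed knots are $2$-equivalent. This also covers $n<2$.
\end{proof}

Next we set up the obstruction to $4$-equivalence. It is the generalized Alexander polynomial of \cite{Sa} \cite{SW}. We need to know its exact indeterminacy, so we include the verification.

\begin{dfn}
Let $D$ be a closed diagram, and let $V$ be a finite nonempty subset of the circle containing all endpoints of arrows. For $v\in V$, let $v^+$ be the next point of $V$, and let $x_v$ be a variable, which we think of as labeling the arc arriving at $v$. For an arrow of sign $\epsilon$ with tail $o$ and head $u$, put
$$y_o=s^\epsilon x_o,\qquad y_u=t^\epsilon x_u+(1-(st)^\epsilon)x_o.$$
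Put $y_v=x_v$ if $v$ is not an endpoint. We define $\Delta(D)\in\Z[s^{\pm1},t^{\pm1}]$ to be the determinant of the $V\times V$ matrix whose row $v^+$ is the linear form $x_{v^+}-y_v$.

For a long diagram $D$, let $w(D)$ be the sum of the signs of the arrows whose heads come before their tails, and put $\hat\Delta(D)=(st)^{-w(D)}\Delta(\cl D)$. We write $\m$ for the ideal $(s-1,t-1)$.
\end{dfn}

A point of $V$ which is not an endpoint can be eliminated with pivot $1$ as long as $|V|\geq2$, so $\Delta(D)$ does not depend on $V$. The empty diagram has $\Delta=0$.

\begin{lem}\label{alex}
The following statements hold.
\begin{itemize}
\item[1)] $\hat\Delta$ is an invariant of long virtual knots, and $\hat\Delta(J_k)\subseteq\m^k$.
\item[2)] $\hat\Delta(E(K))=st\,\hat\Delta(K)$.
\item[3)] If $\cl K\sim_n\cl K'$, then $\hat\Delta(K')\equiv(st)^e\hat\Delta(K)$ modulo $\m^{n+1}$ for some integer $e$.
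\end{itemize}
\end{lem}

\begin{proof}
For a Reidemeister move, eliminate the variables of the arcs lying between two endpoints on the same interval of the move. Then $\Delta$ is the determinant of the eliminated block, times a determinant which depends on the local diagram only through the linear map from its incoming labels to its outgoing labels. Write $z=1-st$.

For R2 and R3, order the intervals from the top strand to the bottom strand. Each label depends only on earlier labels of its own interval and on labels of higher intervals, so the eliminated block has determinant $1$. For R2 the linear map is the identity. If both intervals meet the arrows in the same order, this is because the two maps $(x_o,x_u)\mapsto(y_o,y_u)$ are inverse. If the orders are opposite and the upper interval meets the positive arrow first, the incoming labels $(a,b)$ go to
$$\big(a,\ t(t^{-1}b+(1-(st)^{-1})sa)+za\big)=(a,b).$$
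The other choice of signs follows by inverting $s$ and $t$. For R3, both sides give
$$(a,b,c)\mapsto(s^2a,\ stb+sza,\ t^2c+tzb+za).$$

For a positive R1 arrow whose tail comes first, the successive labels are $x$, $sx$ and $tsx+zx=x$, and the pivot is $1$. If its head comes first, the middle label $y$ satisfies $y=tx+zy$. The pivot is $1-z=st$, and the outgoing label is $sy=x$. For a negative arrow we invert $s$ and $t$.

Thus the only move which changes $\Delta$ is the addition of an R1 arrow whose head comes first, and it multiplies $\Delta$ by $(st)^\epsilon$. On a line, this is also the only move which changes $w$, and it adds $\epsilon$. So $\hat\Delta$ is an invariant. The arrow added by $E$ does not contribute to $w$, but in the closure its head is immediately followed by its tail. This proves (2).

For a fixed diagram, $\Delta$ and $\hat\Delta$ are integer polynomials in quantities $s^\epsilon-1$, $t^\epsilon-1$ and $(st)^{\pm\epsilon}-1$ attached to the individual arrows. All of these lie in $\m$, and deleting an arrow amounts to replacing its quantities by zero. An alternating sum over $k$ arrows retains only monomials involving each of the $k$ arrows, so it lies in $\m^k$. This proves (1).

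The same holds for an alternating sum over $k$ disjoint sets of arrows. Since R2 preserves $\Delta$, inserting an $n$-trivial diagram preserves $\Delta$ modulo $\m^{n+1}$. Together with the behavior under Reidemeister moves, this proves (3).
\end{proof}

\begin{exm}\label{trefoil}
Let $K_0$ be the long knot with two positive arrows whose tails $o_i$ and heads $u_i$ occur in the order $o_1o_2u_1u_2$. An incoming label $x$ leaves as $(s^2t^2+tz+sz)x$, so
$$\hat\Delta(K_0)=1-s^2t^2-(s+t)z=(1-s)(1-t)(1-st).$$
We have $(K_0-1)^2\in J_4$ and $\hat\Delta(1)=0$. For every positive integer $A$, it follows that
$$\hat\Delta(K_0^A)\equiv A(1-s)(1-t)(1-st)\pmod{\m^4}.$$
\end{exm}

We are now ready to construct the counterexamples.

\begin{proof}[Proof of Theorem \ref{fail}]
We may assume $N\geq4$. Let $R=R_N\otimes\Q$. This is a finite dimensional algebra, and the span $J$ of the image of $J_1$ is a nilpotent ideal. By Theorem \ref{long}, the image $\Gamma$ of $\LL$ in $R$ is a finitely generated subgroup of the unipotent group $1+J$. For such a subgroup, $\log\Gamma$ contains a lattice $\Lambda$ of full rank in the $\Q$-span $\mathfrak{l}$ of $\log\Gamma$ \cite[Chapter 6]{Se}.

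The element $K_0$ and the linear operator $E$ are unipotent, so their rational powers are defined by the binomial series. The function
$$P(\alpha,\sigma)=\log\big(E^\sigma(K_0^\alpha)\big)$$
is a polynomial in $\alpha$ and $\sigma$ with coefficients in $J$. At pairs of nonnegative integers its values lie in $\log\Gamma$, so its coefficients lie in $\mathfrak l$. Since $E(1)=1$, we have $P(0,\sigma)=0$, and so every monomial of $P$ is divisible by $\alpha$.

Let $q$ be $r$ times the order of the torsion subgroup of $R_N^{\cl}$. If $A$ is a sufficiently divisible positive integer, then $P(A,j/q)\in\Lambda$ for $j=0,\dots,q-1$. Thus there are actual long knots $Y_0,\dots,Y_{q-1}$ such that
$$Y_j=E^{j/q}(K_0^A)\quad\text{in }R.$$

We have $\cl\circ(E-1)=0$, and therefore $\cl\circ E^{j/q}=\cl$ on $R$. So the closures of the $Y_j$ have the same class in $R_N^{\cl}\otimes\Q$. Their classes in $R_N^{\cl}$ lie in a single coset of the torsion subgroup, and by the choice of $q$, at least $r$ of these classes coincide.

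It remains to show that no two of the closures are $4$-equivalent. By Lemma \ref{alex}, $\hat\Delta$ induces a linear map $R\to\Q[s^{\pm1},t^{\pm1}]/\m^5$ which takes $E$ to multiplication by $st$. It therefore takes $E^\sigma$ to multiplication by the binomial series $(st)^\sigma$. Write $\delta=\hat\Delta(K_0^A)$. By Example \ref{trefoil}, for rational $\sigma$ we have
$$(st)^\sigma\delta\equiv\delta-\sigma A(1-s)(1-t)(1-st)^2\pmod{\m^5}.$$
The polynomial $(1-s)(1-t)(1-st)^2$ is not in $\m^5$, so the class of $(st)^\sigma\delta$ determines $\sigma$.

If $\cl Y_i\sim_4\cl Y_j$, then Lemma \ref{alex}(3) gives $(st)^{j/q}\delta\equiv(st)^{e+i/q}\delta$ for an integer $e$. Hence $(j-i)/q$ is an integer, and $i=j$.
\end{proof}

The conclusion does not depend on having defined $n$-equivalence by local moves. Suppose we allow any step from $D'$ to $D$ for which $D'$ has five disjoint sets of arrows such that every $D'_S$ with $S\neq[5]$ represents the same closed knot as $D$. The proof of Lemma \ref{alex} then gives $\Delta(D')\equiv f(st)\Delta(D)$ modulo $\m^5$, where $f$ is an integer Laurent polynomial with $f(1)=1$. The factor $f(st)$ is invertible modulo $\m^5$, and on $\m^3/\m^5$ it acts as the integer power $(st)^{f'(1)}$. So the closures of the $Y_j$ remain inequivalent.

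\begin{proof}[Proof of Theorem \ref{limit}]
Knots which are $n$-equivalent for every $n$ have the same finite type invariants. Conversely, suppose that $\cl K$ and $\cl K'$ are not $n$-equivalent. Choose $N$ as in Theorem \ref{uniform}. By Lemma \ref{orbit}, the classes of $K$ and $K'$ in $R_N$ lie in different $U_N$-orbits. Equivalently, they are not conjugate in the semidirect product $R_N\rtimes U_N$.

The group $U_N$ consists of automorphisms of a finitely generated abelian group which act trivially on the quotients of a finite filtration. Hence $U_N$ and $R_N\rtimes U_N$ are finitely generated nilpotent groups \cite[Chapter 1]{Se}. By Blackburn's theorem \cite{Bl}, two nonconjugate elements of such a group remain nonconjugate in some finite quotient. That quotient is the product of its Sylow subgroups, so we may take it to be a finite $p$-group $P$.

Let $f:\LL\to R_N\to P$ be the resulting function. For a diagram $D$ with $k$ chosen arrows, M\"obius inversion gives $D_S=\sum_{T\subseteq S}r_T$ with $r_T\in J_{|T|}$. The terms with $|T|>N$ vanish in $R_N$, so $f$ satisfies the hypothesis of Lemma \ref{pgroup} with $d=N$.

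Let $\chi:P\to\F_p$ be the indicator function of the conjugacy class of $f(K)$. Then $\chi\circ f$ is of finite type. By Lemma \ref{orbit}, it depends only on the closure of a long knot. It is therefore a finite type invariant of closed virtual knots, with value $1$ on $\cl K$ and value $0$ on $\cl K'$.
\end{proof}

\end{document}
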